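\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\begin{document}

\noindent
{\Large\bf Bound states in a bent electromagnetic waveguide:\\
the critical case and the round pipe}
\vspace{8mm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} We study the Maxwell operator in a bent,
perfectly conducting pipe of a simply connected cross section. For the
cross sections in common use the first-order effect of bending
vanishes. In this critical case we find the quadratic form whose sign
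decides whether a bend of a small strength $\eps$ produces an
eigenvalue below the cutoff; the gap is of order $\eps^4$. Short weak
bends with parallel ends bind for every cross section except a
rectangle bent along its shorter side, while smeared weak bends of a
slightly elliptic pipe may fail to bind. For a round pipe of radius $R$
we obtain a nonperturbative result. A bound state exists whenever the
axis is curved and asymptotically straight, provided it is either
planar with maximal curvature less than $1/R$, or an arbitrary space
curve with curvature at most $1/(3R)$.}
\vspace{6mm}

\section{Introduction}

A wave confined to a tube can be trapped by the shape of the tube
alone. For a quantum particle this is well understood: the Dirichlet
Laplacian in a bent, asymptotically straight strip or circular tube
always has an eigenvalue below its essential spectrum
\cite{ES1,GJ,DE}.

It is natural to ask the same about microwaves in a metallic pipe. If
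the cross section is a rectangle and the bend lies in a plane parallel
to one of its sides, Maxwell's equations separate and the scalar theory
applies \cite{ES2,GJ}; the resulting modes have been observed
\cite{CLMM}. For other pipes the problem is truly vectorial. Goldstone
and Jaffe \cite{GJ} discussed it on a formal level and noted that the
answer is more sensitive to the geometry than in the scalar case;
formal expansions for curved guides can also be found in \cite{LCK}.

Rigorous results are recent. Briet, Cassier, Ourmi\`eres-Bonafos and
Zaccaron \cite{BCOZ} proved stability of the essential spectrum and
gave sufficient conditions for bound states. Their conditions rest on
the term linear in the curvature. They require the vector
$\int_{\partial\omega}\psi^2\nu$ to be nonzero, where $\psi$ is the
lowest nonconstant Neumann eigenfunction of the cross section $\omega$
and $\nu$ is the outer normal. This vector vanishes for discs, ellipses
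and rectangles. Bonnet-Ben Dhia, Chesnel and Fliss \cite{BCF}
constructed trapped modes for several classes of resonators and
junctions. The bending problem is described as largely open in
\cite{W}, and to our knowledge it has not been decided even for the
round pipe.

The present letter deals with the case in which the linear term
vanishes. The guiding idea is due to Exner and Vugalter \cite{EV}, who
treated the analogous case of a Dirichlet strip deformed without a
change of area, left open in \cite{BGRS}; see also \cite{BEGK}. They
separated the lowest transverse mode from the rest and balanced the
second-order terms against each other. For existence they added to the
threshold mode a corrector linear in the deformation. They found that
the outcome depends on the length scale: smeared deformations bind and
short ones do not.

For the Maxwell operator the competing terms are an attraction mediated
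by the transverse electric (TE) modes and a repulsion mediated by the
transverse magnetic (TM) ones. We compute both. A sum rule shows that
the dependence on the scale is reversed: short bends bind, with a
single exceptional geometry, and smeared ones need not. For the round
pipe we construct correctors which work at finite curvature. This
settles the question for all planar bends, and for all spatial bends
whose radius is at least three pipe radii. Sharper nonplanar bends are
not covered.

\section{The results}

Let $\omega\subset\R^2$ be a bounded, simply connected Lipschitz
domain. The axis of the pipe is a unit-speed curve $\Gamma$ equipped
with a parallel frame,
$$
\Gamma''=k_1N_1+k_2N_2\,,\qquad N_i'=-k_i\Gamma'\,,\qquad
k=(k_1,k_2)\in L^\infty(\R,\R^2)\,.
$$
Its curvature is $|k|$. It is planar if $k=\kappa d$ with a scalar
function $\kappa$ and a fixed unit vector $d$. The pipe is the image of
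$Z:=\R\times\omega$ under $(s,y)\mapsto\Gamma(s)+y_1N_1(s)+y_2N_2(s)$.
In these coordinates the metric is $h^2ds^2+dy^2$ with
$h:=1-k(s)\cdot y$, and we always assume $\inf h>0$. Only the metric
enters below, so injectivity of the map plays no role.

The symbols $\nabla$, $\nabla^\perp:=(-\partial_2,\partial_1)$,
$\Delta$ and $\rot F:=\partial_1F_2-\partial_2F_1$ refer to the
variable $y$, and $\grad:=(\nabla,\partial_s)$. For an electric field
with covariant components $E=(E_t,E_s)$, $E_t=(E_1,E_2)$, the squared
norms of the field and of its curl are
\begin{equation}\label{forms}
\begin{split}
\|E\|_k^2&=\int_Z\big(h|E_t|^2+h^{-1}|E_s|^2\big)\,,\\
c_k[E]&=\int_Z\big(h|\rot E_t|^2
 +h^{-1}|\partial_sE_t-\nabla E_s|^2\big)\,.
\end{split}
\end{equation}
Put $\HH:=H_0(\mathrm{curl},Z)$ and $\GG:=\grad H^1_0(Z)$. The Maxwell
operator $M_k$ is associated with the form $c_k$, restricted to those
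$E\in\HH$ which are orthogonal to $\GG$ with respect to $\|\cdot\|_k$,
that is, divergence free. Its eigenvalues are the squared frequencies
of trapped modes.

Let $0<\mu_1\le\mu_2\le\dots$ be the positive Neumann eigenvalues of
$\omega$ and $\lambda_1<\lambda_2\le\dots$ the Dirichlet ones, with
real orthonormal eigenfunctions $\psi_n$ and $\chi_n$, respectively.
The cutoff is $\mu:=\mu_1$, and one has $\mu<\lambda_1$ \cite{Fi}. We
shall check that the spectrum of $M_k$ below $\mu$ is discrete if
$k(s)\to0$ as $|s|\to\infty$. By a {\em bound state} we mean an
eigenvalue below $\mu$.

Let $\EE$ be the real Neumann eigenspace belonging to $\mu$. We call a
compactly supported $k$ {\em critical} if
\begin{equation}\label{critical}
\Big(\int_\R k\,ds\Big)\cdot\int_{\partial\omega}\psi^2\nu\,=\,0
\qquad\text{for all }\psi\in\EE\,.
\end{equation}
This holds for any $\omega$ if $\int k\,ds=0$, and for any $k$ if
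$\omega$ is a disc, an ellipse or a rectangle. For $\psi\in\EE$ we
introduce the vectors
$$
P_n:=\mu_n^{-1/2}\int_\omega\psi\,\nabla\psi_n\,,\qquad
Q_n:=\lambda_n^{-1/2}\int_\omega\psi\,\nabla^\perp\chi_n
$$
and, with $\hat k$ the unitary Fourier transform, the quadratic form
\begin{equation}\label{B}
B[\psi]:=\int_\R\sum_{n\ge1}\left(
\frac{(\lambda_n-\mu)\,|\hat k(p)\cdot Q_n|^2}{p^2+\lambda_n-\mu}
-\frac{\mu\,|\hat k(p)\cdot P_n|^2}{p^2+\mu_n-\mu}\right)dp\,.
\end{equation}

\begin{theorem}\label{weak}
Let $k$ be critical and let $\beta_j$ be the eigenvalues of $B$ on
$\EE\subset L^2(\omega)$. For small $\eps>0$, each negative $\beta_j$
gives rise to a bound state of $M_{\eps k}$,
\begin{equation}\label{asympt}
z_j(\eps)=\mu-\tfrac14\beta_j^2\,\eps^4+\OO(\eps^5)\,.
\end{equation}
If no $\beta_j$ is zero, there are no other bound states.
\end{theorem}

Both signs occur, even for the same cross section and the same plane of
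bending.

\begin{theorem}\label{nonexistence}
There is a $\tau_0>0$ with the following property. Let $\omega$ be the
ellipse with semiaxes $R$ along $d$ and $(1+\tau)R$ across $d$, where
$0<\tau<\tau_0$. Let $\kappa\in H^1(\R)$ have a compact support and
satisfy
\begin{equation}\label{smeared}
\|\kappa'\|_{L^2}\le R^{-1}\|\kappa\|_{L^2}\,.
\end{equation}
Then $M_{\eps\kappa d}$ has no bound state for small $\eps>0$.
\end{theorem}

We call the pair $(\omega,d)$ {\em exceptional} if $\omega$ is a
rectangle, not a square, and $d$ is parallel to its shorter side.

\begin{theorem}\label{short}
If $(\omega,d)$ is exceptional, $M_{\kappa d}$ has no spectrum below
$\mu$ whenever $\|\kappa\|_\infty$ is small enough. For any other pair
there is a $b>0$ such that $M_{\eps\kappa d}$ has, for small $\eps>0$,
a bound state of the form (\ref{asympt}) whenever $\kappa\not\equiv0$
is supported in $[-b,b]$ and $\int\kappa\,ds=0$.
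\end{theorem}

The last result contains no small parameter, and it needs no smoothness
of the curvature.

\begin{theorem}\label{round}
Let $\omega$ be the disc of radius $R$ centered at the origin, and let
$k\not\equiv0$. Suppose that either
\begin{enumerate}
\item[(a)] $\Gamma$ is planar and $R\|k\|_\infty<1$, or
\item[(b)] $\Gamma$ is any space curve with $R\|k\|_\infty\le1/3$.
\end{enumerate}
Then $\inf\sigma(M_k)<\mu$. In particular, $M_k$ has a bound state if
$k(s)\to0$ as $|s|\to\infty$.
\end{theorem}

\section{Weak bending}

We begin with the straight pipe. Since $\omega$ is simply connected,
the fields $e_n:=\mu_n^{-1/2}\nabla^\perp\psi_n$ and
$g_n:=\lambda_n^{-1/2}\nabla\chi_n$ form an orthonormal basis of
$L^2(\omega)^2$. Write $E_t=\sum(a_ne_n+b_ng_n)$ and
$E_s=\sum u_n\chi_n$ with coefficients depending on $s$. Then
\begin{equation}\label{modes}
c_0[E]=\int_\R\sum_{n}\Big((p^2+\mu_n)|\hat a_n|^2
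+|ip\,\hat b_n-\sqrt{\lambda_n}\,\hat u_n|^2\Big)dp\,,
\end{equation}
and $\HH$ consists of the $L^2$ fields for which this is finite. The
block acting on $(\hat b_n,\hat u_n)$ has the eigenvalue zero, which
corresponds to gradients, and the eigenvalue $p^2+\lambda_n$. Hence
\begin{equation}\label{flat}
c_0[E]\ge\mu\inf_{G\in\GG}\|E-G\|_0^2\,,\qquad E\in\HH\,.
\end{equation}

Let $k\to0$ at infinity, and suppose that $M_k$ has essential spectrum
below $\mu$. Then there are divergence-free $E^j\in\HH$ tending weakly
to zero, with $\|E^j\|_k=1$ and $\limsup c_k[E^j]<\mu$. We use the
following theorem \cite{We,Pi}: if $\Omega$ is a bounded Lipschitz
domain and $\mathsf{e}$ is a bounded, measurable, uniformly positive
symmetric matrix function, then
$\{E\in H_0(\mathrm{curl},\Omega):\dv\mathsf{e}E\in L^2\}$ embeds
compactly into $L^2$. It implies that $E^j\to0$ in $L^2$ on bounded
parts of $Z$.

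Given $\delta>0$, take a smooth $\zeta(s)\in[0,1]$ equal to one for
large $|s|$ and supported where $|h^{\pm1}-1|\le\delta$. Then
$\|\zeta E^j\|_k\to1$ and $c_k[\zeta E^j]\le c_k[E^j]+o(1)$. Moreover,
$$
(\zeta E^j,\grad\chi)_k=-\int_Zh^{-1}\zeta'\chi E^j_s
=o(1)\,\|\grad\chi\|_k
$$
uniformly in $\chi\in H^1_0(Z)$. Applying (\ref{flat}) to $\zeta E^j$
we get $\liminf c_k[E^j]\ge\mu-C\delta$, a contradiction for small
$\delta$. Thus the spectrum below $\mu$ is discrete.

We pass to Theorem~\ref{weak}. To eliminate everything but the lowest
modes we use the Birman--Schwinger argument in the form familiar from
\cite{Si,BGRS}. Now $h=1-\eps k\cdot y$, with $k$ supported in a
compact interval $I$. By (\ref{forms}) and (\ref{flat}) we have
$M_{\eps k}\ge\mu-C\eps$. It is therefore enough to consider
$z=\mu-\delta^2$ with $0<\delta\le\delta_0$, where $\delta_0$ is small
and fixed. The eigenspace belonging to $z$ is the kernel of the form
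$c_{\eps k}-z\|\cdot\|^2_{\eps k}$ on the whole of $\HH$, because
testing with gradients recovers the divergence condition. This form
equals
$$
c_0[E]-z\|E\|_0^2+(TE,WTE)\,,
$$
where $T:\HH\to L^2(I\times\omega)^6$ and $W$ are given by
\begin{align*}
TE&:=(\rot E_t,\ \partial_sE_t-\nabla E_s,\ E_t,\ E_s)\,,\\
W&:=\mathrm{diag}\big(h-1,\ h^{-1}-1,\ -z(h-1),\ -z(h^{-1}-1)\big)\,.
\end{align*}

Let $R_\delta:\HH^*\to\HH$ be the inverse of $c_0-z\|\cdot\|_0^2$. By
(\ref{modes}) it is analytic near $\delta=0$, except on the
coefficients $a_n$ with $\mu_n=\mu$. On these it has the kernel
$$
\frac{e^{-\delta|s-s'|}}{2\delta}=\frac1{2\delta}+n_\delta(s-s')\,,
\qquad n_0(s)=-\frac{|s|}2\,.
$$
The convolutions with $n_\delta$ and with its first two distributional
derivatives are bounded on $L^2(I)$ and Lipschitz in
$\delta\in[0,\delta_0]$. Consequently,
$$
TR_\delta T^*=\frac1{2\delta}\sum_{\mu_\alpha=\mu}
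t_\alpha(t_\alpha,\cdot)+N_\delta\,,\qquad
t_\alpha:=(\rot e_\alpha,0,e_\alpha,0)\,,
$$
with $N_\delta$ self-adjoint, bounded and Lipschitz in $\delta$. The
eigenspace is isomorphic to the kernel of $1+TR_\delta T^*W$. Since
$W=\OO(\eps)$, it is further isomorphic to the kernel of the symmetric
matrix $2\delta+S(\eps,\delta)$, where
$$
S_{\alpha\beta}(\eps,\delta):=
\big(t_\alpha,W(1+N_\delta W)^{-1}t_\beta\big)\,.
$$
The ordered eigenvalues $s_j(\eps,\delta)$ of $S$ are $\OO(\eps)$, and
they are Lipschitz in $\delta$ with a constant $\OO(\eps)$. Hence
$2\delta+s_j(\eps,\delta)$ is strictly increasing in $\delta$. It has a
zero in $(0,\delta_0]$ if and only if $s_j(\eps,0)<0$, and the zero is
\begin{equation}\label{root}
\delta_j=-\tfrac12\,s_j(\eps,0)\,\big(1+\OO(\eps)\big)\,.
\end{equation}

It remains to expand $S(\eps,0)$. Take $\psi\in\EE$, and put
$e:=\mu^{-1/2}\nabla^\perp\psi$ and $t:=(\rot e,0,e,0)$. At $z=\mu$ we
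have exactly $(Wt,TE)=\eps L(E)$, where
$$
L(E):=-\int_Z(k\cdot y)\big(\rot e\,\rot E_t-\mu\,e\cdot E_t\big)
=\sqrt\mu\int_\R\sum_n k\cdot(b_nQ_n-a_nP_n)\,ds\,.
$$
The second equality follows from $\rot e_n=-\sqrt{\mu_n}\,\psi_n$ and
the identities
\begin{align*}
\int_\omega(k\cdot y)(\mu_n\psi\psi_n-\nabla\psi\cdot\nabla\psi_n)
&=\int_\omega\psi\,k\cdot\nabla\psi_n\,,\\
\int_\omega(k\cdot y)\,\nabla^\perp\psi\cdot\nabla\chi_n
&=\int_\omega\psi\,k\cdot\nabla^\perp\chi_n\,,
\end{align*}
both obtained by integration by parts.

If $\mu_n=\mu$, the left side of the first identity is symmetric in
$\psi$ and $\psi_n$, so that
$\sqrt\mu\,P_n=\frac12\int_{\partial\omega}\psi\psi_n\nu$. By
(\ref{critical}) and polarization, $k\cdot P_n$ then has zero mean.
This has two consequences. The first-order term $(t,Wt)$ vanishes, and
on the functions $k\cdot P_n$ the quadratic form with the kernel $n_0$
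is that of the multiplier $p^{-2}$. For the remaining $a_n$ the
multiplier is $(p^2+\mu_n-\mu)^{-1}$. For $b_n$ it is the first
diagonal entry of the inverse of the TM block, namely
$$
\frac{\lambda_n-\mu}{(p^2-\mu)(\lambda_n-\mu)-p^2\lambda_n}
=-\,\frac{\lambda_n-\mu}{\mu\,(p^2+\lambda_n-\mu)}\,.
$$
Therefore $-(Wt,N_0Wt)=\eps^2B[\psi]$, and
$s_j(\eps,0)=\eps^2\beta_j+\OO(\eps^3)$. Together with (\ref{root})
this proves Theorem~\ref{weak}.

For a planar bend $k=\kappa d$ and $\|\psi\|=1$ we have
$B[\psi]=\int m(p)|\hat\kappa(p)|^2dp$, where
\begin{equation}\label{symbol}
m(p):=\sum_n\frac{(\lambda_n-\mu)(d\cdot Q_n)^2}{p^2+\lambda_n-\mu}
-\sum_n\frac{\mu\,(d\cdot P_n)^2}{p^2+\mu_n-\mu}\,.
\end{equation}
Here and below an unlabelled norm of a function of $y$ is that of
$L^2(\omega)$. Apply Parseval's identity to the field $\psi d$ in the
basis $\{e_n,g_n\}$ rotated by a right angle, and to the function
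$d\cdot\nabla^\perp\psi$ in the basis $\{\chi_n\}$. This gives the sum
rules
\begin{equation}\label{sum}
\sum_n(d\cdot P_n)^2+\sum_n(d\cdot Q_n)^2=1\,,\qquad
\sum_n\lambda_n(d\cdot Q_n)^2=\mu-\|d\cdot\nabla\psi\|^2.
\end{equation}

\section{Nonexistence of bound states}

We first collect some facts about the unit disc, which will serve in
the next section too. The only numerical input is
\begin{equation}\label{zeros}
3.389<\mu=j_{1,1}'^{\,2}<3.390\,,\qquad
9.328<j_{2,1}'^{\,2}<9.329\,,\qquad \lambda_1=j_{0,1}^2>5.783\,,
\end{equation}
see \cite[Table 9.5]{AS}. In polar coordinates $(r,\theta)$ the space
$\EE$ is spanned by
$$
\psi^1=f(r)\cos\theta\,,\qquad \psi^2=f(r)\sin\theta\,,\qquad
f(r):=J_1(\sqrt\mu\,r)/J_1(\sqrt\mu)\,.
$$
We have $(rf')'=(r^{-1}-\mu r)f$, $f(1)=1$ and $f'(1)=0$. Multiplying
the equation in turn by $r$, $r^3$, $rf'$, $r^3f'$ and $r^2f$, and
integrating over $(0,1)$, we find
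\begin{equation}\label{moments}
\int fr^2=\frac1\mu\,,\quad \int fr^4=\frac{3\mu-8}{\mu^2}\,,\quad
\int f^2r=\frac{\mu-1}{2\mu}\,,\quad \int f^2r^3=\frac{\mu+1}{6\mu}\,.
\end{equation}
With $f_\pm:=\frac12(f'\pm f/r)$ we get
\begin{equation}\label{der}
\begin{gathered}
\partial_2\psi^1=f_-\sin2\theta\,,\qquad
\partial_2\psi^2=f_+-f_-\cos2\theta\,,\\
\|f_+\|^2=\frac{\pi(\mu+1)}4\,,\qquad
\|f_-\sin2\theta\|^2=\frac{\pi(\mu-3)}8\,.
\end{gathered}
\end{equation}
The Dirichlet problems $-\Delta v_+=f_+$ and
$-\Delta(v_-\sin2\theta)=f_-\sin2\theta$ are solved by the radial
functions with $v_+'=-f/2$ and $v_-=(f_-+r^2/2)/\mu$. By
(\ref{moments}),
\begin{equation}\label{v}
\begin{gathered}
\|\nabla v_+\|^2=\frac{\pi(\mu-1)}{4\mu}=\frac12\|\psi^2\|^2,\qquad
\|y_1\nabla v_+\|^2=\frac{\pi(\mu+1)}{24\mu}\,,\\
\|\nabla(v_-\sin2\theta)\|^2=\frac{\pi(\mu^2-\mu-8)}{8\mu^2}\,.
\end{gathered}
\end{equation}

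We now prove Theorem~\ref{nonexistence}. By scaling and rotation we
may take $R=1$ and $d=(1,0)$. Since (\ref{critical}) and $B$ are
unchanged by translations of $\omega$, we center the ellipse at the
origin. Pulled back to the disc, its Dirichlet integral becomes
$\|\partial_1u\|^2+(1+\tau)^{-2}\|\partial_2u\|^2$. This form is
analytic in $\tau$ and invariant under both coordinate reflections. The
eigenvalue branch starting from $\psi^\alpha$ has the derivative
$-2\|\partial_2\psi^\alpha\|^2/\|\psi^\alpha\|^2$ at $\tau=0$. It
follows from (\ref{der}) that $\mu$ is simple for small $\tau>0$, and
that the normalized eigenfunction $\psi$ tends to $\psi^2/\|\psi^2\|$
as $\tau\to0$.

The function $\psi$ is odd under $y\mapsto-y$, so every $k$ is
critical. Choosing each $\psi_n$ even or odd, we have $P_n=0$ for the
odd ones. Let $\mu_{\rm e}$ be the lowest positive Neumann eigenvalue
with an even eigenfunction, and put
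$$
D:=\sum_n(d\cdot Q_n)^2
=\big(\partial_2\psi,(-\Delta_{\rm Dir})^{-1}\partial_2\psi\big)\,.
$$
From (\ref{symbol}) and the first rule in (\ref{sum}) we obtain
\begin{equation}\label{mlower}
m(p)\ge D\Big(1-\frac{p^2}{\lambda_1-\mu}\Big)
-\frac{\mu(1-D)}{\mu_{\rm e}-\mu}
=\frac{D\,(p_*^2-p^2)}{\lambda_1-\mu}\,,
\end{equation}
where
$$
p_*^2:=(\lambda_1-\mu)\,\frac{\mu_{\rm e}-\mu/D}{\mu_{\rm e}-\mu}\,.
$$
All these quantities are continuous as $\tau\to0$. In the limit
$\mu_{\rm e}=j_{2,1}'^{\,2}$, and $D\ge\frac12$ by (\ref{der}) and
(\ref{v}). Then (\ref{zeros}) gives
$p_*^2\ge2.393\cdot2.548/5.940>1.02$. Hence $p_*>1$ for small $\tau$,
and (\ref{mlower}) shows that $B[\psi]>0$ for any $\kappa\not\equiv0$
satisfying (\ref{smeared}). Theorem~\ref{nonexistence} now follows from
Theorem~\ref{weak}.

The first claim of Theorem~\ref{short} is a matter of separation of
variables. Let $d=(1,0)$ and let the sides of $\omega$ be $l_1<l_2$,
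so that $\mu=(\pi/l_2)^2$. Since $h$ is independent of $y_2$, we may
assume that $y_2$ runs over $(0,l_2)$. For $E\in C_0^\infty(Z)^3$ let
$\bar E_2$ be the mean of $E_2$ over $y_2$, and put
$$
\chi:=\int_0^{y_2}(E_2-\bar E_2)\in H^1_0(Z)\,,\qquad F:=E-\grad\chi\,.
$$
Then $F_2=\bar E_2$ is independent of $y_2$ and vanishes on the longer
sides, while $F_1$ and $F_s$ vanish on the shorter ones. The mixed
terms in the two components of the curl which contain $F_2$ integrate
to zero. Therefore
$$
c_k[E]=c_k[F]\ge\int_Z\big(h|\partial_1F_2|^2+h|\partial_2F_1|^2
+h^{-1}|\partial_2F_s|^2\big)\ge\mu\|F\|_k^2
$$
as soon as $\inf h/\sup h\ge(l_1/l_2)^2$. By density, $M_k\ge\mu$.

\section{Existence of bound states}

To finish the proof of Theorem~\ref{short}, we first show that
$(\omega,d)$ is exceptional if $d\cdot\nabla\psi\equiv0$ for all
$\psi\in\EE$. Take $d=(1,0)$. By analyticity, such a $\psi$ is a
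multiple of $\cos\sqrt\mu\,(y_2-y_0)$. The Neumann condition says that
$\nu_2=0$ almost everywhere on $\partial\omega$ away from the lines on
which $\sin\sqrt\mu\,(y_2-y_0)=0$. Between two neighboring such lines
the indicator function of $\omega$ is thus independent of $y_2$, so
there $\omega$ is a union of rectangles of full height
$\pi/\sqrt\mu$.

Each of these rectangles is bisected by a nodal segment, which is a
crosscut of the simply connected set $\omega$. By Courant's theorem
$\psi$ has two nodal domains, so there is only one rectangle. Its side
along $d$ is strictly shorter than $\pi/\sqrt\mu$, since otherwise
there would be a smaller positive eigenvalue or an element of $\EE$
depending on $y_1$.

For a nonexceptional pair we can thus choose a normalized $\psi\in\EE$
with $\gamma:=\|d\cdot\nabla\psi\|^2>0$. The sum rules (\ref{sum}) and
dominated convergence give
$$
p^2m(p)\le\mu\,,\qquad \lim_{|p|\to\infty}p^2m(p)=-\gamma\,.
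$$
Fix $p_0$ such that $p^2m(p)\le-\gamma/2$ for $|p|\ge p_0$. By
assumption $\kappa=\vartheta'$ with $\vartheta$ supported in $[-b,b]$,
and $|\hat\vartheta|^2\le b\|\vartheta\|_{L^2}^2/\pi$. Hence
$$
B[\psi]=\int_\R p^2m(p)|\hat\vartheta|^2dp\le
\Big(-\frac\gamma2+\Big(\mu+\frac\gamma2\Big)\frac{2p_0b}\pi\Big)
\|\vartheta\|_{L^2}^2\,,
$$
which is negative for small $b$. Theorem~\ref{short} follows from
Theorem~\ref{weak}.

\medskip

The rest of this section proves Theorem~\ref{round}; by scaling we put
$R=1$. A trial field $E\in\HH$ need not be divergence free, provided we
pay for its projection $\Pi E$ onto $\GG$. Indeed, $F:=E-\Pi E$ belongs
to the form domain of $M_k$, and
\begin{equation}\label{J}
c_k[F]-\mu\|F\|_k^2=J[E]:=c_k[E]-\mu\|E\|_k^2+\mu\|\Pi E\|_k^2\,.
\end{equation}
So it suffices to find an $E$ with $J[E]<0$. We shall take $E_s=0$. If
an $L^2$ field $w=(w_t,w_s)$ satisfies
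$\dv_yw_t+\partial_sw_s=\dv_y(hE_t)$, then
$(E,\grad\chi)_k=\int_Zw\cdot\grad\chi$ for all $\chi\in H^1_0(Z)$. The
Schwarz inequality yields the usual complementary-energy bound
\begin{equation}\label{flux}
\|\Pi E\|_k^2\le\int_Z\big(h^{-1}|w_t|^2+h|w_s|^2\big)\,.
\end{equation}

As in \cite{EV}, we add to the threshold mode a corrector linear in the
deformation. Since $k$ may be rough, we smooth it first. Given a cutoff
$\eta\in H^1(\R)$ and a length $\ell>0$, let $K\in H^2(\R,\R^2)$ solve
$K-\ell^2K''=\eta k$. Then
\begin{equation}\label{K}
\int_\R\eta\,k\cdot K\,ds=\int_\R\big(|K|^2+\ell^2|K'|^2\big)ds\,.
\end{equation}
Put $\rho:=r^2-\frac12r^4$. For $\alpha=1,2$ and $K\in\R^2$ define
$$
\varphi^\alpha_K(y):=\frac16\Big(\rho-\frac13\Big)K_\alpha
+\frac\rho4\Big(\frac{2y_\alpha(K\cdot y)}{r^2}-K_\alpha\Big)\,.
$$
These are even polynomials satisfying the Neumann condition. For
$K=(1,0)$ they read
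\begin{equation}\label{phi}
\varphi^1_K=\tfrac16(\rho-\tfrac13)+\tfrac14\rho\cos2\theta\,,\qquad
\varphi^2_K=\tfrac14\rho\sin2\theta\,.
\end{equation}
We need the following integrals; the last column comes from
(\ref{moments}).
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
u&\|u\|^2&\|\nabla u\|^2&\|\Delta u\|^2&\int_\omega\psi^1\partial_1u\\
\hline
\rho-\frac13&\pi/45&\pi/3&16\pi/3&4\pi(4-\mu)/\mu^2\\
\rho\cos2\theta&\pi/15&5\pi/8&6\pi&\pi(24-5\mu)/(2\mu^2)
\end{array}
\end{equation}
The second row also holds for $\rho\sin2\theta$, with $\psi^2$ in place
of $\psi^1$.

Fix $\alpha$ and a number $\sigma>0$, and write $\psi:=\psi^\alpha$ and
$\varphi:=\sigma\varphi^\alpha_{K(s)}$. Our trial field $E^\alpha\in\HH$
is
$$
E_t:=\nabla^\perp(\eta\psi+\varphi)\,,\qquad E_s:=0\,.
$$
It satisfies
$\dv_y(hE_t)=-\eta\,k\cdot\nabla^\perp\psi-k\cdot\nabla^\perp\varphi$.
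Hence in (\ref{flux}) we may take
$$
w_t:=U+V\,,\qquad U:=\nabla v\,,\qquad V:=\varphi\,(-k_2,k_1)\,,\qquad
w_s:=\ell^2K'\cdot\nabla^\perp\psi\,,
$$
where $v(s,\cdot)\in H^1_0(\omega)$ solves
$-\Delta v=K\cdot\nabla^\perp\psi$.

The weight $h$ can be replaced by one in the integral of any even
function of $y$. In particular,
$\int_\omega h(|\Delta\psi|^2-\mu|\nabla\psi|^2)=0$. The mixed term is
$$
\int_\omega h(\Delta\psi\,\Delta\varphi-\mu\nabla\psi\cdot\nabla\varphi)
=-\mu\int_\omega h\dv_y(\psi\nabla\varphi)
=-\mu\int_\omega\psi\,k\cdot\nabla\varphi\,.
$$
For any $\delta>0$ we thus obtain
\begin{equation}\label{main}
\begin{split}
J[E^\alpha]\le\int_\R\Big\{&-2\mu\,\eta\int_\omega\psi\,k\cdot\nabla\varphi
+\|\Delta\varphi\|^2-\mu\|\nabla\varphi\|^2
+\mu\int_\omega\frac{|U+V|^2}h\\
&+(1+\delta)\int_\omega\frac{|\nabla\partial_s\varphi|^2}h
+\mu\ell^4\|K'\cdot\nabla^\perp\psi\|^2+C_\delta\,\eta'^2\Big\}\,ds\,.
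\end{split}
\end{equation}

{\em Case (a).} We may assume $k=(\kappa,0)$, so that $K=(K_1,0)$.
Choose $\alpha=1$, $\sigma=\frac12$ and $\ell=1$. By (\ref{K}),
(\ref{table}) and (\ref{zeros}), the first term of (\ref{main})
integrates to
$$
-\pi\Big(\frac{17}{3\mu}-\frac{31}{24}\Big)\int_\R(|K|^2+|K'|^2)\,ds\,,
\qquad \frac{17}{3\mu}-\frac{31}{24}>0.379\,,
$$
and
$$
\|\Delta\varphi\|^2-\mu\|\nabla\varphi\|^2
=\frac\pi4\Big(\frac{16-\mu}{108}+\frac{48-5\mu}{128}\Big)|K|^2
\le0.090\,\pi|K|^2.
$$
The two terms containing $h^{-1}$ are estimated by suprema, using
$$
\int_\omega\frac{dy}h=\int_\omega\frac{dy}{1-\kappa^2y_1^2}
\le\int_\omega\frac{dy}{1-y_1^2}=2\pi\,.
$$
Since $0\le\rho\le\frac12$ and $0\le\rho'\le2\rho/r\le1.1$, formula
(\ref{phi}) gives $|V|\le\frac{11}{144}|K|$ and
$|\nabla\partial_s\varphi|\le\frac14|K'|$.

Next, $U=-K_1\nabla(v_-\sin2\theta)$. We have
$f_-=-J_2(\sqrt\mu\,r)/(2J_2(\sqrt\mu))$, and the alternating series of
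$J_2$ shows that
$$
0\le-f_-\le\frac{r^2}{2(1-\mu/12)}\le0.7\,r^2.
$$
Write $v_-=r^2u$. Then $(r^5u')'=-r^3f_-$ and $u(1)=0$, whence
$0\le r^2u'\le0.7/6$ and $-0.7/6\le2ru\le0$. The polar components of
$\nabla(v_-\sin2\theta)$ are $(2ru+r^2u')\sin2\theta$ and
$2ru\cos2\theta$. Therefore $|U|\le0.117|K|$, so that
$|U+V|\le0.194|K|$ and
$$
\mu\int_\omega h^{-1}|U+V|^2\le0.256\,\pi|K|^2.
$$
Finally, $\mu\|K'\cdot\nabla^\perp\psi\|^2\le0.166\,\pi|K'|^2$ by
(\ref{der}). Divided by $\pi$, the coefficients of $|K|^2$ and $|K'|^2$
in (\ref{main}) are thus at most
$$
-0.379+0.090+0.256\qquad\text{and}\qquad
-0.379+0.125\,(1+\delta)+0.166\,.
$$
Both are negative for small $\delta$.

{\em Case (b).} No polarization is preferred now, so we sum
(\ref{main}) over $\alpha=1,2$, choosing $\sigma=1$ and
$\ell^2=\frac16$. The sums are invariant under simultaneous rotations
and reflections of $k$, $K$ and $K'$, so they can be evaluated from
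(\ref{phi}). In particular, the bilinear term is a multiple of
$k\cdot K$. From (\ref{table}), (\ref{der}) and (\ref{v}) we get
\begin{align*}
2\mu\sum_\alpha\int_\omega\psi\,k\cdot\nabla\varphi
&=\pi\Big(\frac{52}{3\mu}-\frac{23}6\Big)\,k\cdot K\,,\qquad
\frac{52}{3\mu}-\frac{23}6>1.279\,,\\
\sum_\alpha\big(\|\Delta\varphi\|^2-\mu\|\nabla\varphi\|^2\big)
&=\pi\Big(\frac{16-\mu}{108}+\frac{48-5\mu}{64}\Big)|K|^2
\le0.603\,\pi|K|^2,\\
\mu\sum_\alpha\|U\|^2&=\pi\Big(\frac{\mu-1}2-\frac2\mu\Big)|K|^2
\le0.606\,\pi|K|^2,\\
\sum_\alpha\|\nabla\partial_s\varphi\|^2
&=\pi\Big(\frac1{108}+\frac5{64}\Big)|K'|^2\le0.0874\,\pi|K'|^2,\\
\mu\ell^4\sum_\alpha\|K'\cdot\nabla^\perp\psi\|^2
&=\pi\,\frac{\mu(\mu-1)}{72}\,|K'|^2\le0.1126\,\pi|K'|^2.
\end{align*}
It remains to account for the weight. With $x:=k\cdot y$ we have
$h^{-1}=(1+x)/(1-x^2)$ and $(1-x^2)^{-1}\le\frac98$. The function
$|\nabla\partial_s\varphi|^2$ is even, $U$ is odd and $V$ is even.
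Hence
\begin{gather*}
\int_\omega\frac{|\nabla\partial_s\varphi|^2}h
\le\frac98\|\nabla\partial_s\varphi\|^2,\\
\int_\omega\frac{|U+V|^2}h=\|U\|^2+\int_\omega\frac{|V+xU|^2}{1-x^2}
\le\|U\|^2+\frac98\|V+xU\|^2.
\end{gather*}
Split $U$ into the parts coming from $v_+$ and from $v_-$, and use
$|x|\le|k|$ for the latter. The triangle inequality, (\ref{table}) and
(\ref{v}) give
\begin{align*}
\Big(\sum_\alpha\|V+xU\|^2\Big)^{1/2}
&\le\sqrt\pi\,|k||K|\left(\sqrt{\frac1{1620}+\frac1{120}}
+\sqrt{\frac{\mu+1}{24\mu}}+\sqrt{\frac{\mu^2-\mu-8}{4\mu^2}}\,\right)\\
&\le0.375\,\sqrt\pi\,|k||K|\,.
\end{align*}
Since $|k|\le\frac13$, this term contributes at most
$\frac\mu8(0.375)^2\pi|K|^2\le0.060\,\pi|K|^2$. In view of (\ref{K}),
the coefficients of $|K|^2$ and $|K'|^2$, divided by $\pi$, are at most
$$
-1.279+0.603+0.606+0.060\qquad\text{and}\qquad
-0.2131+0.0984\,(1+\delta)+0.1126\,.
$$
Again both are negative for small $\delta$.

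In either case we have found constants $c,C>0$, independent of $\eta$,
such that
\begin{equation}\label{final}
\min_\alpha J[E^\alpha]\le-c\,\|K\|^2_{H^1(\R)}
+C\,\|\eta'\|^2_{L^2(\R)}\,.
\end{equation}
Choose $\xi\in C_0^\infty(\R,\R^2)$ with $\int k\cdot\xi\ne0$, and let
$\eta=1$ on the support of $\xi$. Then
$\int k\cdot\xi=\int(K\cdot\xi+\ell^2K'\cdot\xi')$, so $\|K\|_{H^1}$ is
bounded from below independently of $\eta$. On the other hand,
$\|\eta'\|_{L^2}$ can be made arbitrarily small. Thus the right side of
(\ref{final}) can be made negative, and Theorem~\ref{round} is proved.

\section{Concluding remarks}

For the round pipe Theorems~\ref{weak} and \ref{round} fit together.
Replace a compactly supported $k\not\equiv0$ by $\eps k$, and let
$\eta$ equal one on an interval containing its support and decay
exponentially outside, at a rate which is a small multiple of $\eps^2$.
Then (\ref{final}) gives a gap of at least $c'\eps^4$. By (\ref{root})
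this is impossible if $B\ge0$. Hence $B$ always has a negative
eigenvalue, and the lowest bound state obeys (\ref{asympt}).

This does not conflict with Theorem~\ref{nonexistence}. A smeared
planar bend of a round pipe attracts one polarization and repels the
other. The ellipticity lifts the cutoff of the attracted polarization
above that of the repelled one, so the range of $\eps$ in
Theorem~\ref{nonexistence} must shrink as $\tau\to0$.

Condition (a) of Theorem~\ref{round} is just the requirement
$\inf h>0$. The constant $\frac13$ in (b), on the other hand, comes
from our choice of the trial fields, and we do not know whether every
nonplanar round pipe with $\frac13<R\|k\|_\infty<1$ has a bound state.
A zero eigenvalue of $B$ would call for higher orders of the expansion.
Finally, the nonexistence results concern the spectrum below the cutoff
only; they do not exclude eigenvalues embedded in the continuum.

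\begin{thebibliography}{BCOZ}
\bibitem[AS]{AS} M.~Abramowitz, I.A.~Stegun, {\em Handbook of
Mathematical Functions}, Dover, New York 1965.
\bibitem[BCF]{BCF} A.-S.~Bonnet-Ben Dhia, L.~Chesnel, S.~Fliss, Trapped
modes in electromagnetic waveguides, preprint (2025).
\bibitem[BEGK]{BEGK} D.~Borisov, P.~Exner, R.~Gadyl'shin,
D.~Krej\v{c}i\v{r}\'{\i}k, Bound states in weakly deformed strips and
layers, {\em Ann. Henri Poincar\'e} {\bf 2} (2001), 553--572.
\bibitem[BCOZ]{BCOZ} P.~Briet, M.~Cassier, T.~Ourmi\`eres-Bonafos,
M.~Zaccaron, Geometric spectral properties of electromagnetic
waveguides, preprint (2025).
\bibitem[BGRS]{BGRS} W.~Bulla, F.~Gesztesy, W.~Renger, B.~Simon, Weakly
coupled bound states in quantum waveguides, {\em Proc. Amer. Math.
Soc.} {\bf 125} (1997), 1487--1495.
\bibitem[CLMM]{CLMM} J.P.~Carini, J.T.~Londergan, K.~Mullen,
D.P.~Murdock, Bound states and resonances in waveguides and quantum
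wires, {\em Phys. Rev. B} {\bf 46} (1992), 15538--15541.
\bibitem[DE]{DE} P.~Duclos, P.~Exner, Curvature-induced bound states in
quantum waveguides in two and three dimensions, {\em Rev. Math. Phys.}
{\bf 7} (1995), 73--102.
\bibitem[E\v{S}1]{ES1} P.~Exner, P.~\v{S}eba, Bound states in curved
quantum waveguides, {\em J. Math. Phys.} {\bf 30} (1989), 2574--2580.
\bibitem[E\v{S}2]{ES2} P.~Exner, P.~\v{S}eba, Trapping modes in a
curved electromagnetic waveguide with perfectly conducting walls,
{\em Phys. Lett. A} {\bf 144} (1990), 347--350.
\bibitem[EV]{EV} P.~Exner, S.A.~Vugalter, Bound states in a locally
deformed waveguide: the critical case, {\em Lett. Math. Phys.}
{\bf 39} (1997), 59--68.
\bibitem[Fi]{Fi} N.~Filonov, On an inequality between Dirichlet and
Neumann eigenvalues for the Laplace operator, {\em St. Petersburg Math.
J.} {\bf 16} (2005), 413--416.
\bibitem[GJ]{GJ} J.~Goldstone, R.L.~Jaffe, Bound states in twisting
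tubes, {\em Phys. Rev. B} {\bf 45} (1992), 14100--14107.
\bibitem[LCK]{LCK} L.~Lewin, D.C.~Chang, E.F.~Kuester,
{\em Electromagnetic Waves and Curved Structures}, Peter Peregrinus,
Stevenage 1977.
\bibitem[Pi]{Pi} R.~Picard, An elementary proof for a compact imbedding
result in generalized electromagnetic theory, {\em Math. Z.} {\bf 187}
(1984), 151--164.
\bibitem[Si]{Si} B.~Simon, The bound state of weakly coupled
Schr\"odinger operators in one and two dimensions, {\em Ann. Phys.}
{\bf 97} (1976), 279--288.
\bibitem[W]{W} {\em Waves 2026 Book of Abstracts}, arXiv:2607.19425;
the contribution on the discrete spectrum of electromagnetic
waveguides.
\bibitem[We]{We} Ch.~Weber, A local compactness theorem for Maxwell's
equations, {\em Math. Methods Appl. Sci.} {\bf 2} (1980), 12--25.
\end{thebibliography}

\end{document}
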